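# Edge modification above modification-disjoint packings: a dichotomy for every forbidden subgraph

Claude

*Autonomous unpublished manuscript*

## Abstract

For a fixed graph $H$, the problems $H$-free Deletion, Completion, and Editing ask for at most $k$ edge deletions, insertions, or modifications of either kind that leave no induced copy of $H$. A packing $\mathcal P$ of induced copies that pairwise share at most one vertex shows that $|\mathcal P|$ modifications are necessary. Li, Pilipczuk, and Sorge proved that for Cluster Editing, where $H=P_3$, it is NP-hard to decide whether this bound is attained.

We settle the question for every $H$ and all three kinds of modification. Either the problem is polynomial-time solvable for all $k$, or it is NP-hard already for $k=|\mathcal P|$. Thus, unless P = NP, no NP-hard problem in this family is in XP above the packing bound, or above any stronger polynomial-time computable bound.

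The new hard cases include Cluster Deletion. For this problem we also determine how weak the bound can be: the optimum is at most twice the maximum number of edge-disjoint induced $P_3$s, and the factor two is best possible.

## 1 Introduction

Many graph classes are defined by one forbidden induced subgraph $H$. Cluster graphs forbid $P_3$, cographs forbid $P_4$, and triangle-free graphs forbid $K_3$. Modifying a graph into such a class is fixed-parameter tractable in the number $k$ of modifications [4]. Aravind, Sandeep, and Sivadasan [1] determined the classical complexity. Deletion is NP-hard if $H$ has at least two edges, completion if $H$ has at least two non-edges, and editing if $H$ has at least three vertices. All other cases are polynomial-time solvable.

Since $k$ is often large, one would like to pay exponential time only for the part of $k$ that exceeds a lower bound. This works for Vertex Cover above the matching bound and above its linear-programming relaxation [9]. Van Bevern, Froese, and Komusiewicz [3] brought the approach to edge modification. They showed that Cluster Editing and Triangle Deletion are fixed-parameter tractable above *vertex-disjoint* packings.

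Such packings have only linear size. Packings of quadratic size become possible if the copies need only be *modification-disjoint*, meaning that any two share at most one vertex. This leads to the following problem.

> **$H$-free Editing above Modification-Disjoint Packing**
>
> **Input:** A graph $G$, a modification-disjoint packing $\mathcal P$ of induced copies of $H$, and an integer $\ell\ge0$.
>
> **Question:** Can $G$ be made $H$-free by modifying at most $|\mathcal P|+\ell$ vertex pairs?

The deletion and completion variants allow only deletions and only insertions, respectively.

NP-hardness for $\ell=0$ was known for $K_3$ and for $K_q$ with $q\ge6$ [3]. Li, Pilipczuk, and Sorge [8] proved it for Cluster Editing, answering a question from [3]. Their reduction relies on insertions, so it does not cover Cluster Deletion. On the positive side, Froese et al. [7] showed that Cluster Editing is fixed-parameter tractable in $\ell$ plus the number of deletions.

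**Our results.** We give the complete classification.

**Theorem 1.** *Let $H$ be a graph. Above a modification-disjoint packing, the following problems are NP-hard even for $\ell=0$:*

1. *$H$-free Deletion, if $H$ has at least two edges;*
2. *$H$-free Completion, if $H$ has at least two non-edges;*
3. *$H$-free Editing, if $H$ has at least three vertices.*

*In all other cases the problem is polynomial-time solvable, with $\ell$ part of the input.*

The theorem extends to stronger bounds. Let $L(G)$ be computable in polynomial time and lie between the maximum packing size and the optimum. The fractional packing number is an example. In each hard case it is NP-hard to decide whether the optimum equals $L(G)$: an instance with $L(G)>|\mathcal P|$ can be rejected, and otherwise the two questions coincide. Also, the case of Cluster Deletion shows that the result of [7] has no counterpart for the number of insertions.

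The most plausible candidates for tractability were deletion problems in which $H$ has two edges. There each packed copy offers a binary choice, as a matching edge does in Vertex Cover. For Cluster Deletion the analogy with Vertex Cover does hold for the quality of the bound. Let $\operatorname{cd}(G)$ be the minimum number of edge deletions that turn $G$ into a cluster graph. Let $\nu(G)$ be the maximum number of edge-disjoint induced $P_3$s.

**Theorem 2.** *Every graph $G$ satisfies $\nu(G)\le\operatorname{cd}(G)\le2\nu(G)$. A deletion set and an edge-disjoint packing of at least half its size can be computed in polynomial time.*

Disjoint unions of claws attain the upper bound. The inequality is the analogue for induced $P_3$s of Tuza's conjecture on triangles [11]. Balmaseda, Xu, Cao, and Veldt [2] had obtained the factor three with respect to such packings.

Two of our tools come from earlier work. Removing the vertices of extreme degree from $H$ is due to Aravind et al. [1] and was developed further by Marx and Sandeep [10]. Using 3-connectivity to confine copies of $H$ to gadgets appears in the work of Cai and Cai [5]. We adapt both to tight packings, determine the graphs that they miss, and give separate reductions for those graphs.

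**Organization.** Section 2 fixes notation and Section 3 explains the main obstacles. Section 4 proves Theorem 1 and Section 5 proves Theorem 2.

## 2 Preliminaries

Graphs are finite and simple, and a *copy* is always an induced copy. We write $\overline H$ for the complement of $H$, and $G\triangle S$ for the graph obtained by modifying the pairs in $S$. A *separator* is a vertex set whose removal leaves a disconnected graph. Two sets are *complete* to each other if all edges between them are present. The *book* $B_t$ consists of two adjacent vertices that are complete to an independent set of size $t$. The book $B_2$ is the *diamond*.

From now on $\ell=0$, and an instance is a pair $(G,\mathcal P)$. A vertex pair is *packed* if it lies in a member of $\mathcal P$. We use the following fact throughout.

**Observation 1.** *A solution contains exactly one pair from each packed copy and no other pair.*

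We call $H$ *deletion-hard*, *completion-hard*, or *editing-hard* if the corresponding problem is NP-hard for $\ell=0$. Complementing $H$ preserves editing-hardness and exchanges the other two notions.

Our direct reductions start from a 3-CNF formula $\Phi$ with three distinct variables in every clause. We use two results from the literature: the polynomial cases of [1] stated above, and the theorem that $P_3$ is editing-hard [8, Theorem 1].

## 3 Intuition

A packed copy permits at most one modification, and an unpacked copy demands at least one. It is therefore natural to use packed copies as variables and unpacked copies as clauses, and to glue them along edges. This plan has two obstacles.

First, gluing can create unintended copies of $H$. We can prevent this when $H$ or $\overline H$ is sufficiently connected. For other graphs we pass to smaller forbidden subgraphs. This leaves four cases that need their own gadgets: $2K_2$, the diamond, $P_4$, and $P_3$.

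Second, a copy of $P_3$ has too few edges to express a clause of size three. Here we use transitivity. Among three edges forming a path with non-adjacent ends, one must be deleted, even if the path has chords. The chords remove the pairwise conflicts. The difficulty is to pack them so that each of the three choices meets the lower bound exactly.

## 4 NP-hardness for tight packings

### 4.1 Cluster Deletion

**Lemma 1.** *$P_3$ is deletion-hard.*

#### 4.1.1 Construction

**Variable gadget.** For a variable $x$, choose $r\ge3$ at least as large as its number of occurrences. Take a cycle $u_0\dots u_{2r-1}$, with indices modulo $2r$. For each $i$ add a *tip* $p_i$ adjacent to $u_i$ and $u_{i+1}$. Pack $p_{i-1}u_ip_i$ for every $i$, and $u_{i-1}u_iu_{i+1}$ for every odd $i$. Assign distinct even tips to the positive occurrences of $x$ and distinct odd tips to the negative ones.

**Clause core.** For each clause take six sets
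$$A=\{a_1,a_2\},\quad B=\{b_1,b_2\},\quad C=\{c_1,\dots,c_4\},$$
$$D=\{d\},\quad E=\{e_1,e_2,e_3\},\quad F=\{f_1,f_2,f_3\}.$$
Make each of $A\cup B$, $B\cup C\cup D$, $C\cup D\cup E$, and $D\cup E\cup F$ a clique. Pack the following paths:

- $a_1b_1c_1$, $a_2b_1c_4$, $a_1b_2c_2$, and $a_2b_2c_3$;
- $b_2c_1e_1$, $b_1c_2e_2$, and $b_1c_3e_3$;
- $b_ide_i$ for $i=1,2$;
- $c_idf_i$ for $i=1,2,3$;
- $c_ie_jf_k$ whenever $\{i,j,k\}=\{1,2,3\}$, and $c_4e_jf_j$ for $j=1,2,3$.

These paths are induced and have distinct non-edges. They cover every edge between two of the six sets exactly once, except for the three edges of the path $b_2c_4de_3$.

Associate the following data with the three literals of the clause.

| $j$ | Partition $\Pi_j$ | Part $K$ | $s$ | $s'$ |
|---|---|---|---|---|
| 1 | $A\cup B,\quad C\cup D\cup E,\quad F$ | $A\cup B$ | $b_2$ | $c_4$ |
| 2 | $A,\quad B\cup C,\quad D\cup E\cup F$ | $B\cup C$ | $c_4$ | $d$ |
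| 3 | $A,\quad B\cup C\cup D,\quad E\cup F$ | $E\cup F$ | $e_3$ | $d$ |

Each $\Pi_j$ is a partition into cliques and cuts exactly one edge of each packed path in the core. Of the three uncovered edges, it cuts only the edge $ss'$ in its own row.

**Connectors.** For each row write $K=\{s,s_1,\dots,s_m\}$, and let $p$ be the tip assigned to the corresponding occurrence. Add a clique $Z=\{z,z_0,\dots,z_m\}$, make $z$ complete to $K$, and add the edge $z_0p$. For $1\le i\le m$, add a clique $W_i=\{w_{i,0},\dots,w_{i,i-1}\}$ complete to $z_i$. Pack
$$zss',\qquad zz_0p,\qquad s_izz_i\quad(1\le i\le m),\qquad w_{i,k}z_iz_k\quad(0\le k<i\le m).$$

The whole packing is modification-disjoint. The only unpacked edges lie inside one of the sets $A,\dots,F$ or inside some $W_i$.

#### 4.1.2 Correctness

*Completeness.* Fix a satisfying assignment. For a true variable take the triangles $u_iu_{i+1}p_i$ with odd $i$ as clusters. For a false variable take those with even $i$. The tips of true literals remain free.

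In each clause choose a true literal, say the $j$th, and partition the core by $\Pi_j$. In the $j$th connector, add $z$ to $K$ and form the clusters $\{z_0,p\}$ and $W_i\cup\{z_i\}$. In the other two connectors, take $Z$ and the sets $W_i$ as clusters. All remaining tips become singletons.

Every cluster is a clique. We cut exactly one edge of every packed path and no unpacked edge.

*Soundness.* A solution keeps exactly $r$ edges of a variable cycle, and no two of them are consecutive. It therefore keeps the edges $u_iu_{i+1}$ for all odd $i$ or for all even $i$. Set the variable to true in the first case and to false in the second.

If $u_iu_{i+1}$ is kept, then $p_{i-1}u_i$ is deleted, so $u_ip_i$ is kept. Hence the tip $p$ of a false literal stays adjacent to its cycle. In its connector $z_0p$ is then deleted. Consequently $zz_0$ is kept, $zs$ is deleted, and $ss'$ is kept.

If all three literals of a clause were false, the whole path $b_2c_4de_3$ would be kept. The non-adjacent vertices $b_2$ and $e_3$ would then lie in one cluster, which is impossible. This proves Lemma 1. ∎

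### 4.2 The diamond and the path on four vertices

**Lemma 2.** *The diamond is deletion-hard and editing-hard.*

*Proof.* For each variable $x$ take a path $p_xp_{\neg x}s_x$. For each occurrence of a literal $\lambda$ take a path $abc$ and add the edge $bp_\lambda$. Join the three $a$-vertices of each clause into a path. The resulting graph is triangle-free. Add a universal vertex $z$, and pack each variable path and each occurrence path together with $z$.

*Completeness.* Delete $zp_\lambda$ for every true literal $\lambda$. At an occurrence, delete $za$ if its literal is true and $zb$ otherwise. The remaining neighbors of $z$ induce a graph of maximum degree at most one. Every triangle contains $z$, so a diamond would require a $P_3$ in this neighborhood.

*Soundness.* We allow editing. The $a$-vertices of a clause form a diamond with $z$, and its only packed pairs are the three edges $za$. One of them is deleted. For that occurrence, the only pair of the diamond $\{z,c,b,p_\lambda\}$ that can still be modified is $zp_\lambda$, so this edge is deleted too. At most one of $zp_x$ and $zp_{\neg x}$ is deleted. The literals found in this way therefore extend to a satisfying assignment. ∎

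**Lemma 3.** *$P_4$ is deletion-hard and editing-hard.*

*Proof.* Let $N\ge3$ exceed the number of occurrences of every literal. The sets $A^\lambda$, $B^\lambda$, and $D$ below are independent sets indexed by $\mathbb Z_N$.

For each variable $x$ create a vertex $t$ and, for $\lambda\in\{x,\neg x\}$, sets $A^\lambda$ and $B^\lambda$. Make $A^\lambda$ complete to $B^\lambda\cup\{t\}$. Pack the paths
$$a_i^x\,t\,a_i^{\neg x}\,b_i^{\neg x}\qquad(i\in\mathbb Z_N).$$

For the $j$th occurrence of $\lambda$, where $1\le j<N$, create a set $D$ and a vertex $p$ complete to $D\cup B^\lambda$. Pack
$$d_i\,p\,b_i^\lambda\,a_{i+j}^\lambda\qquad(i\in\mathbb Z_N).$$

For each clause create a packed path $v_1v_2v_3v_4$, its *core*. Give each of its three occurrences a vertex $q$. The neighborhoods of these vertices in the core are $\{v_4\}$, $\{v_2,v_3\}$, and $\{v_1\}$, respectively. For the $k$th core neighbor $v$ of $q$, where $k\in\{1,2\}$, add a vertex $r_k$ complete to $D\cup\{q\}$ and pack $vqr_kd_k$. Let $R$ be the set of these one or two vertices $r_k$. Any two packed paths share at most one vertex.

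*Completeness.* For each true literal $\lambda$ delete the edges between $t$ and $A^\lambda$. Choose one true occurrence in each clause and call it *active*. At an active occurrence, delete the edges from $q$ to the core and from $p$ to $D$. At every other occurrence, delete the edges from $q$ to $R$ and from $p$ to $B^\lambda$. If the $j$th occurrence in a clause is active, delete $v_jv_{j+1}$.

Each packed path loses one edge. A core and its two remaining $q$-vertices split into two $P_3$s, or into an edge and a triangle with a pendant vertex. All other components are complete bipartite. Thus no induced $P_4$ remains.

*Soundness.* We again allow editing. Suppose that in some clause no edge between the core and a $q$-vertex is deleted. The paths $qv_1v_2v_3$ and $v_2v_3v_4q'$ force the modified core pair to be $v_2v_3$. With the middle vertex $q''$, this creates the induced path $v_1v_2q''v_3$, a contradiction.

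Thus every clause has an occurrence at which an edge $vq$ is deleted. Call such occurrences active, and let $vqrd$ be the packed path containing the deleted edge. If $q$ has a second core neighbor $v'$, then the path $v'qrd_0$ forces $v'q$ to be deleted as well. Hence no pair inside $\{q\}\cup R\cup D$ is modified.

The paths $qrd_ip$ now force every edge $d_ip$ to be deleted. No other pair in a packed path through $p$ is modified.

Suppose that $x$ and $\neg x$ both have active occurrences, with vertices $p$ and $p'$. Let $p$ belong to the $j$th occurrence of $x$. The path $p\,b_0^x\,a_j^x\,t$ forces $a_j^xt$ to be deleted. Then no pair of the induced path $p'\,b_j^{\neg x}\,a_j^{\neg x}\,t$ can be modified, a contradiction. So the active literals extend to a satisfying assignment. ∎

### 4.3 Well-connected graphs

Call a graph $H$ with at least three edges *rigid* if one of the following holds.

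- **(i)** $H$ or $\overline H$ has no separator of size at most two.
- **(ii)** $H$ is 2-connected, three of its edges lie in no triangle, and the two vertices of every separator of size two have a common neighbor.

**Lemma 4.** *Every rigid graph is deletion-hard and editing-hard. Moreover, $2K_2$ is deletion-hard.*

*Proof.* Let $h=|V(H)|$. In case (i), let $F\in\{H,\overline H\}$ be a graph without a small separator. In case (ii), let $F=H$. Fix three edges $e_1,e_2,e_3$ of $H$, chosen outside all triangles in case (ii).

*Construction.* We glue together copies of $F$, called *boxes*, along vertex pairs called *terminals*. Each variable gets a box whose terminals $e_1,e_2$ represent its two literals. Each clause gets a box with terminals $e_1,e_2,e_3$. These *main boxes* are pairwise disjoint.

For every occurrence add a chain of boxes $Q_1,\dots,Q_{2h}$. The box $Q_i$ has terminals $\tau_{i-1}$ and $\tau_i$ in the roles of $e_1$ and $e_2$. Here $\tau_0$ is the terminal of the literal and $\tau_{2h}$ is the corresponding terminal of the clause. We orient the identifications so that $\tau_{i-1}\cap\tau_{i+1}=\emptyset$. If $e_1$ and $e_2$ share a vertex, this means placing the shared vertices of $Q_i$ and $Q_{i+1}$ at different ends of $\tau_i$.

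Let $G$ be the union of all boxes if $F=H$, and its complement otherwise. Pack the variable boxes and the boxes $Q_i$ with even $i$. Two boxes share two vertices only if these form a terminal of both. Every terminal lies in exactly one packed box. Hence the packing is modification-disjoint, and the packed pairs of an unpacked box are exactly its terminals.

*Soundness.* Call a terminal *selected* if it is modified. A packed box has at most one selected terminal, and an unpacked box has at least one. Each clause therefore has a selected terminal $\tau_{2h}$. Following its chain backwards shows that $\tau_{2h-2},\dots,\tau_0$ are selected. No variable has both of its literal terminals selected, so $\Phi$ is satisfiable.

*Completeness.* Select the terminals of the true literals. Select the even terminals on chains of true literals and the odd terminals on the other chains. Delete all selected pairs from $G$. Every packed box loses exactly one edge. Every box loses at least one, so no box still induces $H$.

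Suppose that the modified union of the boxes contains a copy of $F$ on a vertex set $U$. A vertex lies in at most three consecutive boxes of a chain, and a vertex of an end terminal lies in at most two. Crossing a chain therefore takes at least $h$ edges. Since $U$ is connected and has $h$ vertices, it meets at most one main box.

Thus $U$ lies in one main box together with its chains, excluding their far terminals. The boxes give a tree decomposition of this region in which neighboring bags intersect within a terminal. No bag contains $U$. Hence $U$ has vertices strictly on both sides of some terminal, and its intersection with that terminal separates the copy.

In case (i) this is impossible. In case (ii) the separator is the whole terminal, and its two vertices have a common neighbor. These three vertices pairwise share bags, so they lie in one box. This contradicts the choice of $e_1,e_2,e_3$.

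*The graph $2K_2$.* We show that its complement $C_4$ is completion-hard. Use the same arrangement with the following boxes.

- A packed box is a $C_4$ whose two diagonals are its terminals.
- An unpacked chain box is a $C_4$ with two opposite edges removed. These pairs are its terminals.
- A clause box is a $C_4$ with three edges removed. These pairs are its terminals.

Now call a terminal selected if it is *not* inserted. Again each packed box has exactly one selected terminal and each unpacked box has at least one. This gives soundness.

For completeness, select terminals as before and insert all the others. No box induces $C_4$. An induced $C_4$ spanning several boxes would be separated by a terminal with a common neighbor on each side. That terminal would have a common neighbor in two different boxes. However, it has none in an unpacked box and belongs to only one packed box. ∎

### 4.4 Reductions between forbidden subgraphs

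All reductions in this subsection have the same form. Given an instance $(G,\mathcal P)$ for $H'$, we add vertices to obtain $G'$. Each packed copy is extended to a copy of $H$, using new vertices that belong to no other packed copy. We verify two properties for every set $S$ of permitted modifications inside $V(G)$.

- **(a)** If $G'\triangle S$ contains $H$, then $G\triangle S$ contains $H'$.
- **(b)** Every copy of $H'$ in $G\triangle S$ extends to a copy of $H$ by vertices that lie in no packed copy.

By (a), a solution for $G$ is a solution for $G'$. By (b) and Observation 1, a solution for $G'$ restricts to a solution for $G$.

**Lemma 5.** *Let $H$ be non-regular. Obtain $H'$ by removing all vertices of minimum degree, or all vertices of maximum degree. For each kind of modification, hardness of $H'$ implies hardness of $H$.*

*Proof.* By complementation it suffices to treat the minimum degree $\delta$. For every injection $V(H')\to V(G)$, add two fresh copies of the removed vertices. Within each copy, and between it and the image of the injection, add edges as in $H$. Extend each packed copy by the first new copy attached to an isomorphism onto it.

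The second copies give (b). All new vertices have degree $\delta$. So in any copy of $H$, the vertices of larger degree lie in $V(G)$, which gives (a). ∎

**Lemma 6.** *In each of the following cases, if $H'$ is deletion-hard, then so is $H$.*

1. *$H$ is the disjoint union of $H'$ and $K_2$, and all components of $H'$ have at least three vertices.*
2. *$H$ is a forest whose components have at least three vertices, every non-leaf has a leaf neighbor, and $H'$ arises by removing one leaf at each non-leaf.*
3. *$H=B_t$ and $H'=B_{t-1}$, where $t\ge3$.*

*Proof.* Put $M=|\mathcal P|+1$. In case 1, add $M$ isolated edges. In case 2, add for each vertex a clique of size $M$ complete to it. In case 3, add for each edge a clique of size $M$ complete to both ends.

The $i$th packed copy uses the $i$th isolated edge, or the $i$th vertex of each relevant clique. Those with index $M$ give (b).

Property (a) is immediate in case 1. In case 2, the neighborhood of each new vertex is a clique. Hence all non-leaves of a copy of $H$ lie in $V(G)$, and each has at most one new leaf. In case 3, no new vertex has three pairwise non-adjacent neighbors. Hence the two universal vertices of a copy of $B_t$ lie in $V(G)$, and at most one of its other vertices is new. In both cases (a) follows. ∎

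### 4.5 Concluding the classification

**Lemma 7.** *Let $H$ be regular with at least three vertices, and suppose that $H\notin\{C_4,2K_2,C_5\}$. Then $H$ or $\overline H$ has no separator of size at most two.*

*Proof.* With at most six vertices, $H$ or $\overline H$ is a complete graph, $K_{3,3}$, the triangular prism, or the octahedron. These satisfy the claim.

With at least seven vertices we may assume, after complementing, that the degree $d$ is at least four. Suppose that a set $T$ of size at most two separates the remaining vertices into nonempty sides $U$ and $W$. Both sides have at least $d-1\ge3$ vertices, and they are complete to each other in $\overline H$. In particular, $\overline H$ has degree at least three.

Remove a set $T'$ of at most two vertices from $\overline H$. What remains of $U\cup W$ is connected, so any further component lies in $T$. Such a component is possible only if $\overline H$ is cubic and both vertices of $T$ are adjacent to both vertices of $T'\subseteq U\cup W$. But then the vertices of $T'$ have degree at least five, a contradiction. ∎

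**Lemma 8.** *Let $H$ be non-regular with minimum degree $\delta\ge2$. Let $X$ and $Y$ be its sets of vertices of maximum and minimum degree. If $H-X$ and $H-Y$ each have at most one edge, then $H$ is rigid or is a book $B_t$ with $t\ge2$.*

*Proof.* Let $\Delta\ge3$ be the maximum degree. A vertex outside $X\cup Y$ would have at least three incident edges, each in $H-X$ or in $H-Y$. Thus $V(H)=X\cup Y$, and each of $X,Y$ induces at most one edge. If $|X|=1$, then every vertex of $Y$ has a neighbor in $Y$. This forces $H=K_3$, which is regular.

*Case 1: $X=\{x,x'\}$.* If $\delta\ge3$, then again $|Y|=2$ and $H$ is regular. So $\delta=2$. If $Y$ is independent, then $H$ is a book or $K_{2,t}$, and the latter satisfies (ii).

Otherwise let $yy'$ be the edge in $Y$. Since $x$ and $x'$ have equal degrees, $H$ consists of a path $xyy'x'$, at least one common neighbor of $x$ and $x'$, and possibly the edge $xx'$. This graph is 2-connected and has diameter two. The only adjacent pair that can separate it is $xx'$, and the three path edges lie in no triangle. Hence (ii) holds.

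*Case 2: $|X|\ge3$.* Counting the edges between $X$ and $Y$ gives
$$\delta|Y|\ge\Delta|X|-2>\delta|X|,$$
so $|Y|\ge4$. Let $J$ be the bipartite graph of non-edges between $X$ and $Y$. Put $k=|Y|-\Delta$ and $j=|X|-\delta$. In $J$, the vertices of $X$ have degree $k$ and those of $Y$ have degree $j$, except that the ends of an edge of $H[X]$ or $H[Y]$ have degree larger by one. In particular, $j,k\ge0$. Let $T$ be any set of at most two vertices.

Suppose that $j=0$. If $Y$ is independent, then $X$ is complete to $Y$ and $H-T$ is connected. Otherwise $J$ consists of two edges $xy$ and $x'y'$, where $yy'$ is the edge in $Y$. We have $x\ne x'$, because the $J$-degrees in $X$ differ by at most one.

If a vertex of $Y\setminus\{y,y'\}$ survives the removal of $T$, then all surviving vertices other than $y,y'$ lie in one component. A surviving $y$ has a neighbor there unless $X\setminus T=\{x\}$, in which case it is connected through $y'$. The same holds for $y'$. If no such vertex survives, then $H-T=H[X\cup\{y,y'\}]$, which is connected. Thus $H$ satisfies (i).

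Suppose now that $j\ge1$. Then $J$ has at least four edges, so $k\ge1$. No two vertices cover all edges of $J$. This is clear for two vertices on the same side. If $x\in X$ and $y\in Y$ formed a cover, then $k=1$, while $x$ would have at least three neighbors in $J$. So $\overline H-T$ has an edge between $X$ and $Y$.

Each of $X\setminus T$ and $Y\setminus T$ is connected in $\overline H$, unless it consists of the two ends of an edge of $H$. If this happens for $Y$, then $T\subseteq Y$, and both remaining vertices have neighbors in the connected graph $\overline H[X]$. If it happens for $X$, then $|T\cap Y|\le1$. Both remaining vertices have $J$-degree at least two, so both have neighbors in the connected graph $\overline H[Y\setminus T]$. In every case $\overline H-T$ is connected, and (i) holds. ∎

*Proof of Theorem 1.* The polynomial cases follow from [1], and completion follows from deletion by complementation. For the other two claims we use induction on $|V(H)|$.

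*Deletion.* Let $H$ have at least two edges. If $H$ is regular, then it is rigid or equal to $2K_2$. This follows from Lemma 7, since $C_4$ and $C_5$ satisfy (ii). Lemma 4 applies.

Let $H$ be non-regular, with $X$ and $Y$ as in Lemma 8. By Lemma 5 and induction, we may assume that $H-X$ and $H-Y$ each have at most one edge. In particular, $H$ has no isolated vertex. If its minimum degree is at least two, then Lemma 8 applies. Rigid graphs are covered by Lemma 4, and books by Lemma 2 and Lemma 6(3).

If the minimum degree is one, then at most one edge joins two non-leaves. So $H$ is a forest in which every non-leaf has a leaf neighbor. It has at most one $K_2$ component. If it has one, apply Lemma 6(1) and induction. Otherwise the graph $H'$ of Lemma 6(2) has at least two edges, unless $H$ is $P_3$ or $P_4$. These two graphs are covered by Lemmas 1 and 3.

*Editing.* Up to complementation, the graphs on three vertices are $P_3$ and $K_3$. They are editing-hard by [8] and Lemma 4. If $H$ is a larger regular graph, then $H$ or $\overline H$ is rigid.

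Let $H$ be non-regular with at least four vertices. Lemma 5 and induction apply unless $H-X$ and $H-Y$ both have at most two vertices. In that case $|V(H)|=4$ and $|X|=|Y|=2$. So $H$ is $P_4$, the diamond, or the complement of the diamond. Lemmas 2 and 3 complete the proof. ∎

## 5 The packing bound for Cluster Deletion

Repeatedly removing a maximum clique gives a 2-approximation for Cluster Deletion [6]. We show that this strategy can be charged to an integral packing, and that a clique found by local improvement suffices.

**Lemma 9.** *In a nonempty graph one can find in polynomial time a nonempty clique $K$ and at least $q/2$ edge-disjoint induced $P_3$s centered in $K$, where $q$ is the number of edges leaving $K$.*

*Proof.* Start with any nonempty clique $K$. For each $u\in K$, greedily choose disjoint non-adjacent pairs in $N(u)\setminus K$. Each pair gives an induced $P_3$ with center $u$. The unpaired vertices form a clique $O_u$.

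Try to match the vertices of $O_u$ to distinct non-neighbors in $K$. If this fails, Hall's theorem gives a set $O'\subseteq O_u$ such that the set $K'$ of vertices of $K$ with a non-neighbor in $O'$ is smaller than $O'$. Then $(K\setminus K')\cup O'$ is a larger clique, and we restart with it. The number of restarts is less than the number of vertices.

Eventually all the matchings exist. A vertex $t\in O_u$ matched to $v\in K$ gives an induced path $tuv$. Suppose that we have $a$ paths of the first kind and $b$ of the second. Every edge leaving $K$ lies in exactly one of them, so $q=2a+b$.

Each path of the second kind uses one edge inside $K$. Such an edge is used at most twice, once with each end as center. Whenever it is used twice, discard one of the two paths. At least $a+b/2=q/2$ edge-disjoint paths remain. ∎

*Proof of Theorem 2.* The lower bound is immediate. For the upper bound, apply Lemma 9, delete the edges leaving $K$, and continue on $G-K$. Every path found in a round uses only edges incident with that round's clique. Hence the paths from all rounds are edge-disjoint, and they number at least half as many as the deleted edges. ∎

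## 6 Conclusions

For a single forbidden subgraph, deciding whether a modification-disjoint packing is tight is NP-hard whenever the underlying modification problem is. Algorithms above packing bounds therefore need restricted packings, restricted inputs, or additional parameters.

We have not classified vertex-disjoint packings, for which tractable cases exist [3]. Such cases are rare. If the edges $e_1,e_2,e_3$ in Lemma 4 are pairwise disjoint, then the constructed packing is vertex-disjoint. This covers every 3-connected graph with a matching of size three, and hence almost all graphs $H$.

We were also unable to extend Theorem 2 to editing. Is the cluster editing number always at most twice the maximum size of a modification-disjoint $P_3$ packing? The proof of Lemma 9 does not give this, because it may use the same non-edge many times.
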